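\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remit}[theorem]{Remark}
\newenvironment{rem}{\begin{remit}\rm}{\end{remit}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qqed}{\hfill$\square$\medskip}
\newcommand{\calm}{\mathcal M}
\newcommand{\mo}{\mathcal M^{\circ}}
\newcommand{\ms}{\mathcal M^{*}}
\newcommand{\call}{\mathcal L}
\newcommand{\calt}{\mathcal T}
\newcommand{\calh}{\mathcal H}
\newcommand{\calv}{\mathcal V}
\newcommand{\caln}{\mathcal N}
\newcommand{\calk}{\mathcal K}
\newcommand{\met}{\mathsf g}
\newcommand{\CC}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\la}{\lambda}
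\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[SQM and Chern-Simons theory at finite level]{Symplectic Quantum Mechanics and Chern-Simons Gauge Theory at Finite Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffrey argued formally that the Chern-Simons partition function of a mapping torus is the path integral of the symplectic action on the moduli space of flat connections over the fibre, and compared the two at leading order for large level. In this article we define that path integral by Wiener regularization. We prove that, with an explicit counterterm, it equals the Chern-Simons partition function exactly: at every level, for every mapping class, and for every compact simple simply connected group. The fibre has genus at least two (at least three for $SU(2)$) and no marked points, so the moduli space is singular. We also prove that the equality is false without the counterterm.
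\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chern-Simons gauge theory on a mapping torus}

Let $G$ be a compact, simple, simply connected Lie group with dual Coxeter number $h$. Let $k\ge1$ be the {\it level}, and put $r=k+h$. Let $\Si$ be a closed oriented surface of genus $g$. We assume throughout that
\begin{equation}\label{range}
g\ge 2,\qquad (g,G)\ne(2,SU(2)).
\end{equation}
We write $\calm$ for the moduli space of flat $G$ connections on $\Si$, and $\mo$ for the dense open set where the stabilizer is the centre of $G$. This is a symplectic manifold of dimension $2n$, where $n=(g-1)\dim G$. It carries the basic prequantum line bundle $(\call,\nabla)$, of curvature $-i\omega$.

A point $\si$ of Teichm\"uller space $\calt$ gives $\mo$ a K\"ahler metric $\met_\si$ with K\"ahler form $\omega$. The holomorphic sections of $\call^k$ form a finite dimensional space $\calh_\si$, whose dimension we call $N_k$. Axelrod, Della Pietra and Witten \cite{ADW} and Hitchin \cite{Hi} constructed a projectively flat connection on the bundle $\calh\to\calt$. We call it the {\it Hitchin connection}; it is written out in (\ref{adw}).

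An orientation preserving diffeomorphism $\beta$ of $\Si$ induces a symplectic map $f$ of $\mo$, with a lift $\tilde f$ to $\call$ (see \cite{J1}, \S 4.1). Choose a smooth path $\si=(\si_t)_{0\le t\le1}$ in $\calt$ with $\si_1=\beta\si_0$, and let $P_\si$ be parallel transport along it. The {\it Chern-Simons partition function} of the mapping torus $\Si_\beta$ is
\begin{equation}\label{zcs}
Z(\Si_\beta,k;\si)=\Tr\bigl(\tilde f^*\circ P_\si:\calh_{\si_0}\to\calh_{\si_0}\bigr).
\end{equation}
This is the definition by canonical quantization \cite{W}, \cite{ADW}, \cite{AP}. A change of path multiplies the operator by a scalar, which reflects the framing anomaly. We return to this in \S\ref{framings}.

\subsection{The symplectic action functional}

Let $\Omega_f$ be the space of continuous paths $\gamma:[0,1]\to\mo$ with $\gamma(1)=f\gamma(0)$. For smooth $\gamma$, parallel transport in $\call$ along $\gamma$ followed by $\tilde f^{-1}$ is multiplication by a number $e^{iS(\gamma)}$. The functional $S$ is the {\it symplectic action}. (Our sign differs from that of \cite{J1} by a reversal of time.) {\it Symplectic quantum mechanics} (SQM) is the theory with partition function
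\begin{equation}\label{formal}
\int_{\Omega_f}e^{ikS(\gamma)}\,\mathcal D\gamma .
\end{equation}

The first main result of \cite{J1} is that (\ref{formal}) equals the Chern-Simons partition function. The argument given there is explicitly formal. It is supported by a comparison of the leading stationary phase terms as $k\to\infty$, up to certain powers of $i$. Our purpose is to decide whether the equality holds at finite $k$.

\subsection{Regularization}\label{reg}

We regularize (\ref{formal}) by the method of Daubechies and Klauder \cite{DK}: one inserts a Wiener measure and lets its diffusion constant $\nu$ tend to infinity. Let $\Delta_t\le0$ be the Laplacian of $\met_t=\met_{\si_t}$, and $R_t$ its scalar curvature. All these metrics have the same volume form $dx$. Let $W_\nu^{x,y}$ be the unnormalized measure on paths from $x$ to $y$ for the minimal diffusion on $\mo$ with generator $\frac\nu2\Delta_t$. The measure on $\Omega_f$ is
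$$W_\nu=\int_{\mo}W_\nu^{x,f(x)}\,dx .$$
Line integrals along its paths, including $S$, are Stratonovich integrals.

The regularization in \cite{J1} also involves a square root of the canonical bundle $\calk$, and the shift $k\to k+h$. We allow any power $\calk^s$ with $0\le s\le1$. Put
$$H(A,\si)=\det(d_A^*d_A),\qquad \ell=\log H .$$
Here we take the zeta function determinant on $\Omega^0(\Si,\mathfrak g)$, for the hyperbolic metric of $\si$. Let $\Theta(\gamma)$ be the integral of the one-form $\im\partial\ell$ along the path $(\gamma(t),\si_t)$ in the complex manifold $\mo\times\calt$. Then $e^{ikS-is\Theta}$ is the holonomy of a connection whose curvature along $\mo$ is that of $\call^{k+2sh}\otimes\calk^s$; see (\ref{ricci}). For a smooth complex function $Y$ on $\mo\times[0,1]$ we define
\begin{equation}\label{zsqm}
\begin{split}
Z^s_\nu(\si,Y)=e^{\nu(k+2sh)n/2}&\int_{\Omega_f}e^{ikS(\gamma)-is\Theta(\gamma)}\\
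&\times\exp\Bigl\{-\int_0^1\Bigl(\frac{\nu s}{4}R_t+Y_t\Bigr)(\gamma(t))\,dt\Bigr\}\,dW_\nu(\gamma).
\end{split}
\end{equation}
The terms proportional to $\nu$ subtract the zero point energy. When $Y=0$, the case $s=0$ is the plain regularization of (\ref{formal}), and $s=\frac12$ is the metaplectic one.

It remains to specify the counterterm. Let $B=(B^{ij})$ be the $(2,0)$ part of the symmetric bivector $\frac d{dt}\met_t^{-1}$, and write $\Delta_B=\nabla_i(B^{ij}\nabla_j\,\cdot\,)$. Let $\vartheta=(\partial_\calt\ell)(\dot\si_t)$, where $\partial_\calt$ is the $(1,0)$ differential along $\calt$. Define
\begin{equation}\label{counter}
V=\Bigl(\frac12-s\Bigr)\vartheta+\frac{U}{r},\qquad
U=\frac{1-s}{4}\Bigl(\Delta_B\ell+sB(d\ell,d\ell)\Bigr)-\frac h2\,\vartheta .
\end{equation}
Both $\vartheta$ and $U$ come from $(1,0)$-forms on $\calt$ with values in functions on $\mo$. These forms do not depend on $k$, $\beta$ or $\nu$.

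\subsection{Earlier work}

Exact fixed point formulas for the partition function were obtained for torus bundles in \cite{J0}, \cite{J2}, and for mapping classes of finite order in \cite{A3}. For general mapping classes, Charles \cite{C2}, Andersen and Petersen \cite{AP} and Ioos \cite{Io} proved large $k$ formulas on the smooth compact moduli spaces which arise when a marked point is added. Those results are asymptotic and do not construct a path integral. Wiener regularization was extended from \cite{DK} to K\"ahler manifolds with a fixed complex structure by Charles \cite{C1} and Bodmann \cite{Bo}.

The algebra behind (\ref{counter}) is known. For $s=\frac12$, the function $U$ is the potential in the metaplectic form of the Hitchin connection given in \cite{AGL}. The idea of compressing that connection to a multiplication operator by integrating by parts is Andersen's \cite{A1}; see also \cite{AG}. The difficulty in our setting is that $\mo$ is incomplete, while both its curvature and the complex potential $V$ may blow up at the reducible connections. Even the convergence of (\ref{zsqm}) is therefore in question.

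\subsection{Summary of results}

Our main results are the following three theorems.

\begin{theorem}\label{main}
Assume (\ref{range}). Fix any $k\ge1$, any $\beta$, any path $\si$ as above and any $s\in[0,1]$. For large $\nu$ the integral $Z^s_\nu(\si,V)$ converges absolutely, and
$$Z^s_\nu(\si,V)=Z(\Si_\beta,k;\si)+O(1/\nu).$$
If $G=SU(N)$ and $g\ge3$, the path can be chosen, independently of $k$, so that the limit is the Reshetikhin-Turaev invariant of $\Si_\beta$ in a framing independent of $k$.
\end{theorem}

We prove more: the SQM propagator converges in trace norm to the parallel transport of the Hitchin connection. If $\beta$ has finite order one may take $\si$ constant, and then $V=0$. For $s=\frac12$, the choice made in \cite{J1}, the counterterm is just $U/(k+h)$. One would like to dispense with it altogether, but this is impossible.

\begin{theorem}\label{anomaly}
Assume (\ref{range}) and let $s\in[0,1]$. The limit $Z^s(\si)=\lim_{\nu\to\infty}Z^s_\nu(\si,0)$ always exists. For $\beta=1$ and constant $\si$ it equals $N_k$, the invariant of $\Si\times S^1$. However, for $\beta=1$ there is a loop $\si$ with $|Z^s(\si)|<N_k$ for all large $k$.
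\end{theorem}

So without a counterterm the SQM partition function is not a topological invariant, even up to a phase. Both theorems rest on an estimate for the moduli space itself. Let $\la$ be the lowest eigenvalue of $d_A^*d_A$ on $\Omega^0(\Si,\mathfrak g)$.

\begin{theorem}\label{scal}
Assume (\ref{range}). For $\si$ in a compact subset of $\calt$ there are $c,C>0$ such that, on $\mo$,
$$\max(0,\;c/\la-C)\le R\le C/\la .$$
\end{theorem}

We do not treat $SU(2)$ in genus two, where the reducible connections form a divisor. Nor do we construct a measure on connections in three dimensions: the Chern-Simons side is always (\ref{zcs}).

\medskip
\noindent{\bf Notation:}
\begin{enumerate}
\item Positive constants $c,C$ are uniform along the path $\si$ and independent of $\nu$. They may depend on $k$, except in (\ref{hardy}), (\ref{hardyk}) and \S\ref{dep}.
\item The eigenvalues of $d_A^*d_A$ on $\Omega^0(\Si,\mathfrak g)$ are $\la=\la_1\le\la_2\le\cdots$, with orthonormal eigenfunctions $\phi_l$. The function $\la$ is bounded above.
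\item The locus of finite stabilizers is $\ms=\{\la>0\}$. It is a K\"ahler orbifold containing $\mo$.
\end{enumerate}

In \S\ref{geom} we prove Theorem \ref{scal} and deduce a Hardy inequality. The limit $\nu\to\infty$ is taken at the level of operators in \S\ref{sqm}. Theorem \ref{main} is proved in \S\ref{rel}, and Theorem \ref{anomaly} in \S\ref{dep}.

\section{The moduli space near reducible connections}\label{geom}

\subsection{Background}\label{back}

We use the following known facts.

\smallskip
\noindent{\bf (a)} The manifold $\mo$ is connected and has finite volume \cite{Hu}. Its tangent space at $A$ is the space of harmonic one-forms, with the $L^2$ metric and the complex structure given by the Hodge star. The metric and $H$ are real analytic on $\mo$. For each $\si$, the space $\calm$ is a projective variety on which a power of $\call$ is ample \cite{KNR}.

\smallskip
\noindent{\bf (b)} Under (\ref{range}), the holomorphic bundles which do not define points of $\mo$ have codimension at least two \cite{Fa}. By Hartogs' theorem, elements of $\calh_\si$ extend to gauge invariant holomorphic sections over the space of all connections. Their norms are thus continuous on the compact space $\calm$, jointly with $\si$. The space $\calh_\si$ is the space of conformal blocks \cite{KNR}, and $N_k\ge1$.

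\smallskip
\noindent{\bf (c)} The local index theorem gives the Ricci form \cite{ADW}, \cite{ZT}:
\begin{equation}\label{ricci}
\mathrm{Ric}=2h\,\omega+i\partial\dbar\ell,\qquad\mbox{and so}\qquad \Delta\ell=R-4hn .
\end{equation}
The first identity holds for the curvature of $\calk^{-1}$ on $\mo\times\calt$, up to a form pulled back from $\calt$.

\smallskip
\noindent{\bf (d)} A family $\psi_t\in\calh_{\si_t}$ is parallel for the Hitchin connection when
\begin{equation}\label{adw}
\dot\psi=\frac1{4r}H^{-1}\nabla_i\bigl(HB^{ij}\nabla_j\psi\bigr)-\frac{k}{2r}\,\vartheta\,\psi .
\end{equation}
This connection is invariant under the mapping class group and projectively flat \cite{ADW}, \cite{Hi}, \cite{Fa}. Formula (\ref{adw}) is that of \cite{ADW}; it is also the formula of \cite{A2} with Ricci potential $\ell/2$. The complex structure of $\calt$ is the one for which $\dot\si\mapsto B$ is complex linear.

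\begin{rem}
The constants in (\ref{adw}) can be checked as follows. Differentiating $\dbar\psi=0$ gives $\nabla_{\bar j}\dot\psi=-\frac12\met_{l\bar j}B^{il}\nabla_i\psi$. Put $X_{\bar j}=\met_{l\bar j}H^{-1}\nabla_i(HB^{il})$. By (\ref{ricci}),
$$\nabla_{\bar j}\bigl(H^{-1}\nabla_i(HB^{il}\nabla_l\psi)\bigr)=-2r\,\met_{l\bar j}B^{il}\nabla_i\psi-kX_{\bar j}\psi .$$
The mixed component of (\ref{ricci}) reads $\partial_{\bar j}\vartheta=-\frac12X_{\bar j}$, so the terms in $X$ cancel.
\end{rem}

\subsection{Derivatives of the determinant}

We represent the points of $\calm$ by flat connections in a $C^\infty$ compact set, so that elliptic estimates are uniform.

The manifold $\mo$ is obtained from the affine space of connections by passing to a submanifold and then to a Riemannian quotient. Its Levi-Civita connection is therefore given by harmonic projection. Let $A_\tau$ be a path of flat connections with harmonic velocity $a$, and let $b$ be a parallel field of harmonic forms along it. Then $b'=db/d\tau$ is orthogonal to the harmonic forms, and
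\begin{equation}\label{parallel}
d_Ab'=-[a\wedge b],\qquad d_A\ast b'=-[a\wedge\ast b].
\end{equation}
It follows that every $C^m$ norm of $b'$ is $O(\la^{-1/2}\|a\|\,\|b\|)$.

\begin{lemma}\label{bounds}
The function $H$ is continuous on $\calm$ and vanishes exactly off $\ms$. With $d$ and $\nabla$ taken along $\mo$, we have
$$|B|+|\vartheta|\le C,\qquad |\nabla B|+|d\ell|\le C\la^{-1/2},\qquad |\nabla d\ell|+|U|\le C/\la .$$
\end{lemma}

\pf When $\si$ varies, the harmonic representative of a class changes by an exact form. Hence $\dot\met(a,b)=\int_\Si\langle a\wedge\dot\ast\,b\rangle$ for harmonic $a,b$. This is bounded, and by (\ref{parallel}) its covariant derivative is $O(\la^{-1/2})$. The same then holds for $B$.

Near a flat connection $A_0$, separate off the $p=\dim H^0(\Si,d_{A_0})$ eigenvalues close to zero. This gives
$$H=\la_1\cdots\la_p\,H_1=\det(M^*M)\,H_1 ,$$
where $M$ is the restriction of $d_A$ to the sum of these eigenspaces, in a smooth orthonormal frame. Both $M$ and $H_1>0$ are smooth functions of $\si$ and of the connection, flat or not, in a high Sobolev norm. This proves the first assertion.

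For $p>0$ the least singular value of $M$ is $\la^{1/2}$. So the derivatives of $\ell$ of order $j=1,2$ with respect to the connection are $O(\la^{-j/2})$. By (\ref{parallel}), the horizontal lift of a unit speed geodesic has acceleration $O(\la^{-1/2})$. The bounds on $d\ell$ and $\nabla d\ell$ follow.

For fixed $A$, the min-max principle shows that each $\log\la_l$ is uniformly Lipschitz in $\si$. This bounds $\vartheta$. The bound on $U$ now follows from (\ref{counter}). Finitely many of the neighbourhoods used cover $\calm$. \qqed

\subsection{The scalar curvature}

The next lemma follows from the usual curvature formula for the moduli space; compare \cite{ZT}. Let $\pi$ be the orthogonal projection onto harmonic one-forms.

\begin{lemma}\label{gauss}
$\displaystyle\quad 2\sum_l\la_l^{-1}\,\|\pi\circ\ad\phi_l\circ\pi\|_{HS}^2\;\le\;R\;\le\;C/\la .$
\end{lemma}

\pf The coexact part of $b'$ in (\ref{parallel}) is the second fundamental form $I\!I(a,b)$ of the space of flat connections. The exact part is O'Neill's tensor, and its norm is $\|I\!I(a,\ast b)\|$. By the formulas of Gauss and O'Neill, the sectional curvature of an orthonormal pair $a,b$ is
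$$\langle I\!I(a,a),I\!I(b,b)\rangle-\|I\!I(a,b)\|^2+3\|I\!I(a,\ast b)\|^2 .$$
If $(a_i)$ is an orthonormal basis then so is $(\ast a_i)$. Thus
$$R=\Bigl\|\sum_iI\!I(a_i,a_i)\Bigr\|^2+2\sum_{i,j}\|I\!I(a_i,a_j)\|^2 ,$$
which is $O(1/\la)$. Finally $\|I\!I(a,b)\|^2=\sum_l\la_l^{-1}\langle[\phi_l,a],\ast b\rangle^2$. \qqed

To get a lower bound we use all the eigenvalues comparable to $\la_1$ together. The dimension count in Step 3 is suggested by the theory of polar representations \cite{DaK}.

\medskip
\noindent{\bf Proof of Theorem \ref{scal}:} By Lemma \ref{gauss} it suffices to exclude a sequence of pairs $(A,\si)$ along which $\la\to0$ and $\la R\to0$. Suppose there is one. We pass to subsequences freely, and assume that it converges in $C^\infty$ to $(A_\infty,\si_\infty)$. Let $\mathfrak s$ be the Lie algebra of parallel sections for $A_\infty$, regarded also as a subalgebra of $\mathfrak g$. Let $W$ be the space of harmonic $(0,1)$-forms for $A_\infty$ with values in $\mathfrak g_\CC$. The $\mathfrak s$-isotypic summands of the adjoint bundle are flat, so by Riemann-Roch
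\begin{equation}\label{rr}
W\cong\mathfrak g_\CC^{\oplus(g-1)}\oplus\mathfrak s_\CC\qquad\mbox{as $\mathfrak s$-modules.}
\end{equation}

{\it Step 1.} Choose $m$ with $1\le m\le\dim\mathfrak s$ so that $\la_m/\la_1$ is bounded and $\la_{m+1}/\la_m\to\infty$. The eigenfunctions $\phi_1,\dots,\phi_m$ converge to a basis of a subspace $\mathfrak a\subset\mathfrak s$. The spaces of harmonic $(0,1)$-forms converge to a subspace $T\subset W$ of dimension $n$. Lemma \ref{gauss} gives $\|\pi\circ\ad\phi_l\circ\pi\|^2\le\la_lR\to0$ for $l\le m$. Therefore
\begin{equation}\label{isotropic}
\langle[\xi,w],w\rangle=0\qquad\mbox{for all }\xi\in\mathfrak a,\ w\in T .
\end{equation}

{\it Step 2.} We claim that $\mathfrak a$ is a subalgebra, and that $T$ has codimension $m$ in an $\mathfrak a$-submodule $W'\subset W$ with
\begin{equation}\label{wprime}
W'\cong\mathfrak g_\CC^{\oplus(g-1)}\oplus\mathfrak a_\CC .
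\end{equation}
The operator $\mathsf D=\sqrt2(\dbar_A+\dbar_A^*)$ on $\Omega^{0,0}\oplus\Omega^{0,1}$ has nonzero eigenvalues $\pm\la_l^{1/2}$. For $l\le m$, the form $d_A\phi_l$ is an eigenform with bounded eigenvalue and $L^2$ norm $\la_l^{1/2}$. Its sup norm is then $O(\la_m^{1/2})$, and so is the operator norm of $[\mathsf D,\ad\phi_l]$.

Take a smooth odd function $\chi$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $\chi'$ has integrable Fourier transform,
$$\bigl\|[\chi(\la_{m+1}^{-1/2}\mathsf D),\ad\phi_l]\bigr\|\le C(\la_m/\la_{m+1})^{1/2}\longrightarrow0\qquad(l\le m).$$
The sum of the eigenspaces of $\mathsf D$ whose eigenvalues tend to zero converges to $\mathfrak s_\CC\oplus W$. The restriction of $\chi(\la_{m+1}^{-1/2}\mathsf D)$ to this sum converges to a self-adjoint operator on $\mathfrak s_\CC\oplus W$. The limit is odd for the grading, has eigenvalues in $\{0,\pm1\}$, and commutes with $\mathfrak a$. Its kernel is $\mathfrak a_\CC\oplus W'$, where $W'\supset T$ has dimension $n+m$. The kernel is invariant under $\mathfrak a$, so $\mathfrak a$ is a subalgebra and $W'$ a submodule. The operator also identifies the $\mathfrak a$-modules $\mathfrak s_\CC/\mathfrak a_\CC$ and $W/W'$. With (\ref{rr}) this proves the claim.

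{\it Step 3.} Let $\mathfrak t\subset\mathfrak a$ be maximal abelian, of dimension $t\ge1$. Let $p$ be the number of positive roots of $\mathfrak a$, so that $m=t+2p$. Fix a generic $\xi\in\mathfrak t$, and let $q$ be the number of positive eigenvalues of $i\ad\xi$ on $\mathfrak g_\CC$, counted with multiplicity. By (\ref{wprime}), the sum $W_+$ of the positive eigenspaces of $i\ad\xi$ on $W'$ has dimension $(g-1)q+p$.

Let $K$ be the simply connected compact group with Lie algebra $[\mathfrak a,\mathfrak a]$. A Borel subgroup of $K_\CC$ preserves $W_+$. Hence $\mathcal C=K_\CC W_+=KW_+$ is a closed algebraic cone. The component in $\mathfrak a_\CC$ of a generic element of $W_+$ is a regular nilpotent element, and it lies in just one Borel subalgebra. So a generic point of $\mathcal C$ lies in just one of the translates of $W_+$, which are parametrized by the flag variety. Thus $\dim\mathcal C=(g-1)q+2p$.

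If $0\ne w\in\mathcal C$, then $\langle i[\xi',w],w\rangle>0$ for some $K$-conjugate $\xi'$ of $\xi$. By (\ref{isotropic}) we get $\mathcal C\cap T=0$. It follows that $\dim\mathcal C\le m$, that is,
\begin{equation}\label{count}
(g-1)q\le t .
\end{equation}

Now choose a Cartan subalgebra of $\mathfrak g$ containing $\mathfrak t$, and simple roots for which $\xi$ is dominant. A root vanishing on $\xi$ vanishes on $\mathfrak t$, so at least $t$ simple roots are positive on $\xi$. The highest root is also positive on $\xi$, and it is not simple unless $G=SU(2)$. Thus $q\ge t$, and $q>t$ if $G\ne SU(2)$. Under (\ref{range}) this contradicts (\ref{count}). \qqed

\subsection{A Hardy inequality}

\begin{prop}
Let $D$ be any unitary connection on a line bundle over $\mo$. For smooth compactly supported sections $u$,
\begin{equation}\label{hardy}
\int|u|^2/\la\le C\bigl(\|Du\|^2+\|u\|^2\bigr).
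\end{equation}
\end{prop}

\pf Theorem \ref{scal}, (\ref{ricci}) and Lemma \ref{bounds} give
$$c\int\frac{|u|^2}{\la}-C\|u\|^2\le\int|u|^2\Delta\ell=-\int\langle d|u|^2,d\ell\rangle\le C\|Du\|\Bigl(\int\frac{|u|^2}\la\Bigr)^{1/2}.$$
This implies (\ref{hardy}). \qqed

Let $\calv$ be the completion of $C_c^\infty(\mo,\call^k)$ in the norm $\|u\|_1^2=\|\nabla u\|^2+\|u\|^2$, taken for $\met_0$. The metrics $\met_t$ are uniformly equivalent, so they all give the same space. We write $\calv\subset L^2\subset\calv'$ as usual. The set $\ms\setminus\mo$ has real codimension at least two in the orbifold $\ms$. Hence $\calv$ contains every Lipschitz section with compact support in $\ms$.

\begin{lemma}\label{weyl}
The inclusion $\calv\subset L^2$ is compact. The eigenvalues $\mu_j$ of the form $\|\cdot\|_1^2$ satisfy $\mu_j\ge cj^\delta$ for some $\delta>0$. The same holds for functions in place of sections.
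\end{lemma}

\pf By the diamagnetic inequality the heat trace on sections is at most that on functions. So it suffices to treat functions.

Write $\calm=\mathcal R/G$, where $\mathcal R=\Phi^{-1}(1)$ and $\Phi:G^{2g}\to G$ is the product of commutators. The infinitesimal action and $d\Phi$ are the differentials of the cellular complex $\mathfrak g\to\mathfrak g^{2g}\to\mathfrak g$. Integration over cells takes eigenforms of bounded eigenvalue to cochains, and a partition of unity takes cochains to forms. Both are uniformly bounded chain maps. Consequently the cellular and $L^2$ norms on $H^1$ are uniformly equivalent, and the singular values of the first differential are at least $c\la^{1/2}$. By Poincar\'e duality so are those of $d\Phi$. Over $\mo$ the map $\mathcal R\to\calm$ is thus a Riemannian submersion up to uniform constants, with fibre volumes between $c\la^{\dim G/2}$ and $C$.

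Let $\epsilon$ be small and put $b^2=\epsilon^{1+\dim G/2}$. The second derivatives of $\Phi$ are bounded and $b\ll\epsilon^{1/2}$. By the implicit function theorem, around any point with $\la\ge\epsilon$ the set $\mathcal R$ is a graph of slope at most one over a ball of radius $b$. Cover $\{\la\ge\epsilon\}$ by $O(b^{-2g\dim G})$ such graphs with bounded overlap. If the pullback of $u$ has mean zero on each graph, the Poincar\'e inequality gives
$$\int_{\la\ge\epsilon}|u|^2\le C\epsilon^{-\dim G/2}\,b^2\,\|du\|^2=C\epsilon\|du\|^2 .$$
By (\ref{hardy}) we also have $\int_{\la<\epsilon}|u|^2\le C\epsilon\|u\|_1^2$. So $\|u\|^2\le C\epsilon\|u\|_1^2$ on a subspace whose codimension is bounded by a power of $1/\epsilon$. Now apply the min-max principle. \qqed

\section{Symplectic quantum mechanics}\label{sqm}

\subsection{The ground states}

Fix $s\in[0,1]$, and give $\call^k$ over $\mo\times\calt$ the unitary connection $D=\nabla+is\im\partial\ell$. Along our path $D_t=\partial_t+is\im\vartheta$. Under the substitution $u=H^{s/2}\psi$, the connection $D$ becomes $\nabla+s\,\partial\ell$. Define
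$$E_t(u,y)=2\langle D^{0,1}u,D^{0,1}y\rangle,\qquad E_t(u)=E_t(u,u),$$
with derivatives along $\mo$. By (\ref{ricci}) and the Bochner-Kodaira identity,
\begin{equation}\label{bk}
E_t(u)=\|Du\|^2-(k+2sh)n\|u\|^2+\frac s2\int R_t|u|^2 .
\end{equation}
Since $R\ge0$, inequality (\ref{hardy}) gives, with $C$ independent of $k$,
\begin{equation}\label{hardyk}
\int|u|^2/\la\le C\bigl(E_t(u)+r\|u\|^2\bigr).
\end{equation}
We know that $|D-\nabla|\le C\la^{-1/2}$ and $R\le C/\la$. Applying (\ref{hardy}) to both $D$ and $\nabla$, we see that $E_t(u)+\|u\|^2$ is equivalent to $\|u\|_1^2$, uniformly in $t$. In particular these formulas extend to $\calv$. Let $\caln_t\subset\calv$ be the kernel of $E_t$, and $\Pi_t$ the orthogonal projection of $L^2$ onto it.

\begin{lemma}\label{ground}
We have $\caln_t=H^{s/2}\calh_{\si_t}$. If $q\in\calv$ is orthogonal to $\caln_t$, then $\|q\|_1^2\le CE_t(q)$.
\end{lemma}

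\pf If $u\in\caln_t$ then $H^{-s/2}u$ is holomorphic on $\mo$. Conversely let $u=H^{s/2}\psi$ with $\psi\in\calh_{\si_t}$. It is bounded, by \S\ref{back}(b), and we must show that it lies in $\calv$.

The function $\varphi=\max\ell-\ell\ge0$ is proper on $\ms$, and $\Delta\varphi\le4hn$ by (\ref{ricci}). As the volume is finite,
$$\int_{\varphi<L}|d\varphi|^2=\int(L-\varphi)_+\,\Delta\varphi\le CL .$$
So the sections $u_L=(1-\varphi/L)_+u\in\calv$ satisfy $E_t(u_L)\le C/L$. They converge to $u$ in $L^2$ as $L\to\infty$, and hence in $\calv$.

By Lemma \ref{weyl} the spectrum of $E_t$ is discrete. Suppose that its eigenvalue number $N_k+1$ tends to zero along a sequence $t_j\to t$. The first $N_k+1$ eigensections are bounded in $\calv$. A subsequence converges weakly in $\calv$ and strongly in $L^2$ to $N_k+1$ orthonormal elements of $\caln_t$, which is impossible. Thus the spectral gap is uniform, and the last assertion follows. \qqed

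\subsection{The Hitchin connection as a potential}

\begin{lemma}\label{potential}
Let $\psi_t$ be parallel for the Hitchin connection, and put $e=H^{s/2}\psi$. Then $e$ is bounded in $\calv$ and $\dot e$ is bounded in $\calv'$. For $y\in\calv$,
\begin{equation}\label{weak}
\langle D_te+Ve,y\rangle=-\frac1{4r}\int B^{ij}\bigl(D_je+(1-2s)(\partial_j\ell)\,e\bigr)\,\overline{D_{\bar i}\,y}.
\end{equation}
In particular the left side vanishes for $y\in\caln_t$.
\end{lemma}

\pf Write $\ell_j=\partial_j\ell$. In terms of $e$, the second order operator in (\ref{adw}) is
\begin{multline*}
\bigl(D_i+(1-s)\ell_i\bigr)B^{ij}(D_j-s\ell_j)e\\
=D_i\Bigl(B^{ij}\bigl(D_j+(1-2s)\ell_j\bigr)e\Bigr)-(1-s)\bigl(\Delta_B\ell+sB(d\ell,d\ell)\bigr)e ,
\end{multline*}
and $\dot\psi$ becomes $(D_t-s\vartheta)e$. Since $\frac k{2r}=\frac12-\frac h{2r}$, integration by parts gives (\ref{weak}) for $y\in C_c^\infty$. By Lemma \ref{ground} and \S\ref{back}(b) we have $\|e\|_1\le C\|e\|\le C$. Lemma \ref{bounds} and (\ref{hardy}) show that all terms of (\ref{weak}) other than $\langle\dot e,y\rangle$ are $O(\|y\|_1)$. The lemma follows by density. \qqed

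Fix a basis $e_1,\dots,e_{N_k}$ of such families. Let $Y$ be a smooth function with $|Y|\le C/\la$. For $u=\sum c_a(t)e_a(t)$, the condition
\begin{equation}\label{py}
\langle D_tu+Yu,y\rangle=0\qquad\mbox{for all }y\in\caln_t
\end{equation}
is a linear differential equation for the $c_a$ with bounded coefficients. Denote its propagator by $P^Y(t,t_0):\caln_{t_0}\to\caln_t$. Then $P^0$ is unitary. By Lemma \ref{potential}, $P^V$ is the parallel transport of the Hitchin connection, conjugated by $H^{s/2}$.

\subsection{The limit of large diffusion constant}

Put
$$b_t(u,y)=\int(Y+is\im\vartheta)\,u\,\bar y .$$
By (\ref{hardy}), $|b_t(u,y)|\le C\|u\|_1\|y\|_1$. Consider the equation
\begin{equation}\label{heat}
\langle\dot w,y\rangle+\frac\nu2E_t(w,y)+b_t(w,y)=0\qquad(y\in\calv).
\end{equation}
For large $\nu$ the forms $\frac\nu2E_t+b_t$ are bounded on $\calv$, and coercive after adding a multiple of the $L^2$ product. By Lions' theorem (\cite{LM}, Ch.\ 3), each initial value in $L^2$ determines a unique solution in $L^2(\calv)\cap H^1(\calv')$. It satisfies $\frac d{dt}\|w\|^2=2\re\langle\dot w,w\rangle\le C\|w\|^2$. So the propagator $Q_\nu(t,t_0)$ is bounded on $L^2$, uniformly in $\nu$.

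\begin{lemma}\label{schatten}
There is an integer $p$ such that $Q_\nu(t_0+p/\nu,t_0)$ has trace norm at most $C$, for all large $\nu$.
\end{lemma}

\pf Use the time $\tau=\nu(t-t_0)\in[0,1]$. The forms become $\frac12E_t+b_t/\nu$, so the solution map from $L^2$ to $L^2(\calv)\cap H^1(\calv')$ is uniformly bounded. Moreover $\|w|_{\tau=1}\|^2\le C\int_0^1\|w\|^2d\tau$. Thus $Q_\nu(t_0+1/\nu,t_0)$ factors, by uniformly bounded maps, through the inclusion
$$L^2(\calv)\cap H^1(\calv')\subset L^2([0,1],L^2).$$
This inclusion is diagonal on the products of $\cos\pi l\tau$ with the eigensections of Lemma \ref{weyl}. Its singular values are
$$(\mu_j+\pi^2l^2/\mu_j)^{-1/2}\le\max(\mu_j,2\pi l)^{-1/2}.$$
These are $p$-summable for some $p$. A product of $p$ operators in the Schatten class of order $p$ is of trace class. \qqed

\begin{prop}\label{adiabatic}
In trace norm, $Q_\nu(1,0)=P^Y(1,0)\Pi_0+O(1/\nu)$.
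\end{prop}

\pf Let $u_a$ be a basis of solutions of (\ref{py}). The functional $F_a(y)=\langle\dot u_a,y\rangle+b_t(u_a,y)$ is bounded on $\calv$ and vanishes on $\caln_t$. By Lemma \ref{ground}, $|F_a(y)|\le CE_t(y)^{1/2}$.

Let $t_0\le\frac12$, and let $w$ solve (\ref{heat}) with $\|w(t_0)\|=1$. Write $w=\sum c_au_a+q$ with $q\perp\caln_t$. The $c_a$ are bounded uniformly in $\nu$ and have square integrable derivatives. Equation (\ref{heat}) becomes
$$\langle\dot q,y\rangle+\frac\nu2E_t(q,y)+b_t(q,y)+\sum\dot c_a\langle u_a,y\rangle+\sum c_aF_a(y)=0 .$$
First take $y=q$. Using $\|q\|_1^2\le CE_t(q)$, we find for large $\nu$ that
\begin{equation}\label{energy}
\frac d{dt}\|q\|^2+\frac\nu2E_t(q)\le\frac C\nu,\qquad\mbox{whence}\qquad\|q\|^2\le e^{-c\nu(t-t_0)}+\frac C{\nu^2}.
\end{equation}
Next take $y=u_b$. We have $\langle\dot q,u_b\rangle=-\langle q,\dot u_b\rangle$, and the terms with $E_t$ and $F_a$ vanish. This gives $|\dot c_a|\le CE_t(q)^{1/2}$.

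Divide $[t_0,1]$ into consecutive intervals $I_0,I_1,\dots$ of length $1/\nu$, the last possibly shorter. Integrating (\ref{energy}) and using the Cauchy-Schwarz inequality, we get
$$\int_{I_j}E_t(q)^{1/2}dt\le C\nu^{-1}\bigl(e^{-cj/2}+\nu^{-1}\bigr).$$
Summing over $j$ shows that each $c_a$ changes by $O(1/\nu)$. Therefore, in operator norm,
\begin{equation}\label{opnorm}
Q_\nu(1,t_0)=P^Y(1,t_0)\Pi_{t_0}+O(1/\nu).
\end{equation}

Now write $Q_\nu(1,0)=Q_\nu(1,p/\nu)\,Q_\nu(p/\nu,0)$. By (\ref{opnorm}) and Lemma \ref{schatten}, it is within $O(1/\nu)$ in trace norm of an operator of rank at most $N_k$. The difference between that operator and $P^Y(1,0)\Pi_0$ has rank at most $2N_k$. It has operator norm $O(1/\nu)$, by (\ref{opnorm}) with $t_0=0$, and so it has trace norm $O(1/\nu)$. \qqed

\section{Relation between SQM and Chern-Simons}\label{rel}

\subsection{The path integral as a trace}

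\begin{prop}\label{fk}
Let $Y$ be smooth with $|Y|\le C_0/\la$. For large $\nu$ the integral (\ref{zsqm}) converges absolutely, and
$$Z^s_\nu(\si,Y)=\Tr\bigl(\tilde f^*Q_\nu(1,0)\bigr)=\Tr\bigl(\tilde f^*P^Y(1,0)\bigr)+O(1/\nu).$$
\end{prop}

\pf Exhaust $\mo$ by relatively compact smooth domains. On each domain the coefficients of (\ref{heat}) are smooth and bounded. By (\ref{bk}) and the Feynman-Kac-It\^o formula (see \cite{IW}, \cite{Si}), the kernel of its Dirichlet propagator is an integral over the Brownian paths which stay in the domain. The integrand is parallel transport for $D$, including its time component, multiplied by
\begin{equation}\label{weight}
\exp\int\Bigl(\frac{\nu(k+2sh)n}2-\frac{\nu s}4R_t-Y_t\Bigr)dt .
\end{equation}
The Dirichlet solutions are bounded in $L^2(\calv)\cap L^\infty(L^2)$. Every weak limit solves (\ref{heat}), since $C_c^\infty$ is dense in $\calv$. By uniqueness the Dirichlet propagators converge weakly to $Q_\nu$.

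For fixed $\nu$, the modulus of (\ref{weight}) is at most a constant times $\exp\int C_0\la^{-1}dt$. This is the Feynman-Kac weight of the scalar form
$$\frac\nu2\|du\|^2-C_0\int|u|^2/\la ,$$
which by (\ref{hardy}) is coercive, in the same sense as before, for large $\nu$. By monotone convergence the corresponding Wiener integral is the kernel of the scalar propagator. The proof of Lemma \ref{schatten} applies to this propagator too. Hence its kernels $k_1$ and $k_2$ for the intervals $[0,\frac12]$ and $[\frac12,1]$ are square integrable when $\nu$ is large. The Markov property now gives
$$\int_{\Omega_f}\exp\Bigl(\int_0^1\frac{C_0}{\la}\,dt\Bigr)dW_\nu=\iint k_2(f(x),y)\,k_1(y,x)\,dx\,dy<\infty .$$

On each of the two intervals, the law of the path under $W_\nu$ is absolutely continuous with respect to that of the unconditioned diffusion started from $dx$. So $S$ and $\Theta$ are defined almost everywhere, and we have proved absolute convergence. By dominated convergence, the kernels of $Q_\nu(\frac12,0)$ and $Q_\nu(1,\frac12)$ are given by the Feynman-Kac-It\^o integrals over all paths. The trace of a product of two Hilbert-Schmidt operators is the integral of the product of their kernels. This gives the first equality. The second is Proposition \ref{adiabatic}, because $\tilde f^*$ is unitary. \qqed

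\subsection{Framings, and the proof of Theorem \ref{main}}\label{framings}

By Lemma \ref{bounds} we may take $Y=V$ in Proposition \ref{fk}. Since $H(f(x),\si_1)=H(x,\si_0)$, multiplication by $H^{s/2}$ conjugates $\tilde f^*P_\si$ to $\tilde f^*P^V(1,0)$. This proves the first assertion.

Let $g\ge3$. Laszlo \cite{La} identified the Hitchin connection projectively with the connection on conformal blocks. For $G=SU(N)$, Andersen and Ueno \cite{AU} identified the resulting projective representation of the mapping class group with that of Reshetikhin and Turaev. Thus, under one fixed isomorphism, the holonomy around each based loop in the moduli orbifold of curves is a scalar multiple of the corresponding Reshetikhin-Turaev operator.

The mapping class group is perfect \cite{Po}. We can therefore choose the loop defined by $\si$ to be a concatenation of commutators of loops, smoothly parametrized. The scalars cancel in each commutator. So $\tilde f^*P_\si$ is exactly the same product of commutators of Reshetikhin-Turaev operators. This product is the operator of an element of the centrally extended mapping class group which does not depend on $k$. Its trace is the invariant of $\Si_\beta$ in the framing determined by that element. \qqed

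\section{Complex structure dependence}\label{dep}

By Proposition \ref{fk}, the limit $Z^s(\si)$ exists and equals $\Tr(\tilde f^*P^0(1,0))$. For $\beta=1$ and a constant loop this is $N_k$. Since $P^0$ is unitary, Theorem \ref{anomaly} will follow once we find a loop whose holonomy $P^0(1,0)$ is not a scalar for large $k$. (On compact manifolds the curvature of such connections was studied in \cite{FU}.)

For a loop $\si$ and $x\in\mo$, put
$$I_\si(x)=\int_0^1\vartheta_t(x)\,dt\quad\mbox{if }s\ne\tfrac12,\qquad\quad I_\si(x)=\int_0^1U_t(x)\,dt\quad\mbox{if }s=\tfrac12 .$$

\subsection{The counterterm near a reducible connection}

\begin{lemma}\label{nonconst}
There is a loop $\si$ for which $I_\si$ is not constant on $\mo$.
\end{lemma}

\pf {\it Step 1: the connection.} Let $\xi\in\mathfrak g$ be a fundamental coweight, with centralizer $G_\xi$. A flat $G_\xi$ connection splits the complexified adjoint bundle into flat bundles $\mathsf E_j$ on which $\ad\xi=ij$. Fix $\si_0\in\calt$.

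Start with a generic homomorphism from $\pi_1\Si$ to the maximal torus which factors through a free group of rank $g$. Then $\mathsf E_1$ is a sum of nontrivial flat line bundles. The pairing of $H^{1,0}(\mathsf E_1)$ with $H^{1,0}(\mathsf E_1^*)$ into quadratic differentials is therefore nonzero. Dually, in some direction at $\si_0$ the derivative
$$\theta:H^{1,0}(\mathsf E_1)\to H^{0,1}(\mathsf E_1)$$
of the period map is nonzero. This persists under small perturbations, as $H^0(\mathsf E_1)=0$. So we may perturb to a flat connection $A_0$ with dense holonomy in $G_\xi$, keeping $\theta\ne0$. The stabilizer of $A_0$ has Lie algebra $\mathbb R\xi$. The source and target of $\theta$ have dimension $(g-1)\operatorname{rank}\mathsf E_1$, which is at least two by (\ref{range}).

{\it Step 2: rescaling.} The circle generated by $\xi$ acts on $H^1(\Si,d_{A_0})$ with a quadratic moment map $\mu$. Identify the real classes of weights $\pm1$ with $H^1(\mathsf E_1)$. Let $v=v'+v''$, where $v'\in H^{1,0}(\mathsf E_1)$ and $v''\in H^{0,1}(\mathsf E_1)$ are unit vectors at $\si_0$. Then $\mu(v)=0$ and $d\mu_v\ne0$. Write $\mathsf N(\si)$ for the squared norm of the $\si$-harmonic representative of $v$.

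The flat connections in the Kuranishi slice at $A_0$ have the form $A=A_0+\epsilon w+O(\epsilon^2)$, subject to one equation $\mu(w)+O(\epsilon)=0$. For $w$ near $v$ these equations define hypersurfaces varying smoothly through $\epsilon=0$. The tangent space to the gauge orbit is spanned by $d_A\zeta$ for $\zeta\perp\xi$ and by $\epsilon^{-1}d_A\xi=[w,\xi]+O(\epsilon)$, so it too varies smoothly. The map $M$ in the proof of Lemma \ref{bounds} is divisible by $\epsilon$.

It follows that, as $\epsilon\to0$, the metric $\epsilon^{-2}\met_\si$ converges to that of the K\"ahler quotient of $H^1(\Si,d_{A_0})$ by the circle. Likewise $\epsilon^{-2}H$ converges to $c(\si)\|[\xi,w]\|_\si^2$, with $c(\si)>0$. The convergence is $C^\infty$ in $(w,\si)$. Hence at $v$
\begin{equation}\label{lim1}
\vartheta\longrightarrow\partial_\calt\log c+\partial_\calt\log\mathsf N .
\end{equation}
For $s=\frac12$ we have $U=\frac14H^{-1/2}\Delta_BH^{1/2}-\frac h2\vartheta$. So $\epsilon^2U$ converges to the value $U_0$ of $\frac14H^{-1/2}\Delta_BH^{1/2}$ on the linear quotient.

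{\it Step 3: the linear quotient.} The weights of the circle sum to zero, so the standard holomorphic volume form descends to the quotient. There its squared norm is proportional to $H$. Let $\tilde F$ denote the lift of a function $F$ which is invariant under the complexified circle. The flat operator $\Delta_B\tilde F$ descends to $H^{-1}\nabla_i(HB^{ij}\nabla_jF)$, since both are the divergence of $B\,\partial F$ for these volume forms. Taking $F=H^{-1/2}$ gives
$$U_0=-\tfrac14\tilde H^{1/2}\Delta_B\tilde H^{-1/2}.$$

Let $z$ and $z'$ be unitary holomorphic coordinates of weights $1$ and $-1$. Where the coordinates of the other nonzero weights vanish, $\tilde H$ is proportional to $|z||z'|$. Those other coordinates enter only through their squared norms, so they do not contribute to holomorphic derivatives at $v$. The invariant tensor $B$ pairs $z$ with $z'$, say by a matrix $B^{ab}$. At $v$ we have $|z|^2=|z'|^2=\mathsf N/2$ and $\partial_\calt\mathsf N=-\frac12B^{ab}\bar z_a\bar z'_b$. Therefore
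\begin{equation}\label{lim2}
\epsilon^2U\longrightarrow U_0=-\frac{B^{ab}\bar z_a\bar z'_b}{8\,\mathsf N^2}=-\frac14\,\partial_\calt(1/\mathsf N).
\end{equation}

{\it Step 4: the loop.} Take a holomorphic disc in $\calt$ with coordinate $\tau$, tangent at $\si_0$ to the direction of Step 1. Along it $H^{1,0}(\mathsf E_1)$ is the graph of a holomorphic matrix $\Lambda=\tau\theta+O(\tau^2)$. Projecting the null vector $v$ onto this graph, by means of the Hermitian intersection form, gives
$$\mathsf N/2=\bigl\langle(1-\Lambda^*\Lambda)^{-1}(v'-\Lambda^*v''),\,v'-\Lambda^*v''\bigr\rangle .$$
Put $X_1=|\theta v'|^2+|\theta^*v''|^2$ and $X_2=|\langle\theta v',v''\rangle|^2$. At $\tau=0$ we find
$$\partial_\tau\partial_{\bar\tau}\log\mathsf N=X_1-X_2,\qquad\partial_\tau\partial_{\bar\tau}(2/\mathsf N)=2X_2-X_1 .$$
Choose orthonormal singular vectors with $\theta v'_i=\theta_iv''_i$ for $i=1,2$, where $\theta_1>0$. For $v=v_1'+v_2''$ these two expressions are $\theta_1^2+\theta_2^2$ and its negative. For $v=v_2'+v_2''$ the first is $\theta_2^2$.

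Let $\si$ be a small circle in the disc, and apply Stokes' theorem. If $s\ne\frac12$, then $I_\si$ has two different limiting values by (\ref{lim1}). If $s=\frac12$, it is unbounded by (\ref{lim2}). The points used lie in $\ms$, where $I_\si$ is continuous and $\mo$ is dense. \qqed

\subsection{The large {\it k} limit}

We detect $I_\si$ by means of sections concentrated at a point.

\begin{lemma}\label{peak}
Fix a point of $\calt$. There are an integer $m$ and a nonempty open set $O\subset\mo$ with the following property. For each $x\in O$, some holomorphic section of $\call^m$ has a norm whose maximum on $\calm$ is attained only at $x$ and is nondegenerate.
\end{lemma}

\pf Choose $m$ so that $\call^m$ is very ample on $\calm$ and has a nonzero section $\alpha_0$ vanishing off $\mo$. Complete it to a basis $(\alpha_i)$. After multiplying $\alpha_0$ by a large constant, $\sum|\alpha_i|^2$ attains its maximum at some $x\in\mo$. Make a unitary change of basis so that $\alpha_i(x)=0$ for $i\ge1$. Then
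$$|\alpha_0|^2\le|\alpha_0(x)|^2-\sum_{i\ge1}|\alpha_i|^2 .$$
By very ampleness the last sum vanishes only at $x$, and does so nondegenerately. Thus $\alpha_0$ has the required property at $x$. The derivatives of the $\alpha_i$ span the cotangent space at $x$. By the implicit function theorem, adding small multiples of them to $\alpha_0$ moves the maximum over a neighbourhood of $x$. \qqed

\noindent{\bf Proof of Theorem \ref{anomaly}:} Take the loop of Lemma \ref{nonconst}, and apply Lemma \ref{peak} at its base point. Fix also a nonzero holomorphic section $\alpha'$ of $\call$. The function $I_\si$ is real analytic, so it is not constant on any open set. Hence there are $x,x'\in O$, outside the zero set of $\alpha'$, with
\begin{equation}\label{two}
0<|I_\si(x)-I_\si(x')|<1 .
\end{equation}

Let $\alpha$ be the section which peaks at $x$, and write $k=jm+j'$ with $0\le j'<m$. Let $e(0)$ be the unit vector proportional to $H^{s/2}\alpha^j(\alpha')^{j'}$, and put $e(t)=P^V(t,0)e(0)$. Choose a smooth function $\rho^2$ which is the squared distance from $x$ near $x$, is positive away from $x$, and equals $1$ outside a compact subset of $\mo$. Define
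$$M_l(t)=\int\rho^{2l}|e(t)|^2\quad(0\le l\le3),\qquad M_{-1}=0 .$$
Laplace's method gives $M_l(0)=O(r^{-l})$. We show that this persists for all $t$. Applying (\ref{hardyk}) to $\rho^le$ gives
\begin{equation}\label{local}
\int\rho^{2l}|e|^2/\la\le C(M_{l-1}+rM_l).
\end{equation}
Take $y=Fe$ in (\ref{weak}), with $F=\rho^{2l}$. We have $(D_je)\bar e=\partial_j|e|^2$, and $dF$ has compact support. Integration by parts yields
$$\dot M_l=2\re\int\Bigl(\frac{\Delta_BF-(1-2s)B(dF,d\ell)}{4r}-FV\Bigr)|e|^2 .$$
Lemma \ref{bounds} gives $|V|\le C+C/(r\la)$. With (\ref{local}) we obtain $|\dot M_l|\le C(M_l+M_{l-1}/r)$. By Gronwall's inequality and induction, $M_l(t)=O(r^{-l})$.

Put $\eta=1/r$ if $s=\frac12$, and $\eta=1$ otherwise. Then
$$|V_t-V_t(x)|\le C\eta\,(\rho+\rho^3/\la).$$
A unit vector $y\in\caln_t$ has $\int|y|^2/\la\le Cr$, by (\ref{hardyk}). So (\ref{local}) and the Cauchy-Schwarz inequality give
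$$\bigl|\langle(V_t-V_t(x))e,y\rangle\bigr|\le C\eta\bigl(M_1^{1/2}+(M_2+rM_3)^{1/2}r^{1/2}\bigr)\le C\eta r^{-1/2}.$$
If $y(t)$ is transported by $P^0$, then $\frac d{dt}\langle e,y\rangle=-\langle Ve,y\rangle$ by (\ref{py}). It follows that
$$P^0(1,0)^{-1}P^V(1,0)\,e(0)=\exp\Bigl(-\int_0^1V_t(x)\,dt\Bigr)e(0)+O(\eta r^{-1/2}).$$
The same argument applies at $x'$.

By (\ref{counter}) and (\ref{two}), the exponentials for $x$ and $x'$ differ by at least $c\eta$ when $k$ is large. Thus $P^0(1,0)^{-1}P^V(1,0)$ is not a scalar. But $P^V(1,0)$ is a scalar, since the Hitchin connection is projectively flat and $\calt$ is simply connected. Hence the unitary operator $P^0(1,0)$ is not a scalar, and its trace has modulus less than $N_k$. \qqed

\end{document}
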